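\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
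\newtheorem{defn}[thm]{Definition}

\title{Singular blocks of reduced $\gl_n$ and $\ssl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a quiver and relations for every block of a reduced enveloping algebra of $\gl_n$ whose $p$-character is nilpotent and whose central character has stabiliser $S_1\times S_{n-1}$. The result holds for all $n\geq 2$ and all primes $p$, and passes to $\ssl_n$ unless $n=p=2$. It extends a theorem of Towers on restricted $\ssl_3$ for $p>3$. We find the Hilbert series and centres of these blocks. In the restricted case we show, in every characteristic, that the block and its Verma modules are Koszul.
\end{abstract}

\maketitle

The module category of a block is determined by the quiver and relations of its basic algebra. For restricted enveloping algebras of reductive Lie algebras such presentations are rare. The case of $\ssl_2$ is classical, and Towers \cite{Towers} treated the non-semisimple singular blocks of $\ssl_3$ in characteristic $p>3$.

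Those blocks belong to a family which exists for every $n$: the blocks of $\gl_n$ or $\ssl_n$ containing a highest weight $\lambda$ such that all but one of the coordinates of $\lambda+\rho$ agree modulo $p$. For $p$ sufficiently large, the results of Riche \cite{Riche} on Koszulity and of Abe and Kaneda \cite{AK} on Loewy series apply to them. Both rest on Lusztig's character formula. The closest study of the family is by Hardesty \cite{Hardesty}. For odd $p\nmid n$ he found the extensions between simple modules and the Loewy series of the Verma modules. He also found the Loewy series of the projectives, under a further hypothesis known to hold for very large $p$. Lachowska and Qi \cite{LQ} computed the centres of the analogous blocks of small quantum groups. For nonzero $p$-characters and large enough $p$ there are geometric descriptions of the derived categories \cite{BMR,BM}, and Gordon and Rumynin \cite{GR} described the subregular central reductions. We know of no earlier presentation of the restricted blocks in this family for $n>3$.

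This paper gives a presentation for all $n$, all $p$ and all nilpotent $p$-characters $\chi$. Suppose $\chi$ has Jordan blocks of sizes $\pi_1\geq\dots\geq\pi_r$. Take the quiver with vertices $1,\dots,r$, with arrows $x_1,\dots,x_r$ from each vertex to the next and arrows $y_1,\dots,y_r$ back. Theorem \ref{presentation} says that the basic algebra is its path algebra over $k[h]$, subject to the relations that the $x_a$ square to zero and anticommute, that the $y_a$ do the same, and that
\[ y_ax_c+x_cy_a=\delta_{ac}h^{\pi_a}. \]
Towers's theorem is the case $n=3$, $\chi=0$, $p>3$. We deduce this from Theorem \ref{completed}, which identifies the corresponding block of the completed enveloping algebra with a base change of the non-commutative resolution of the generic determinant due to Buchweitz, Leuschke and Van den Bergh \cite{BLV}. Other types of central character are not treated here.

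The argument of \cite{Towers} takes Koszulity as its input, so it is not available in this generality. We instead let the $p$-character vary. Sections \ref{verma} and \ref{proj} construct the projectives by translation from the Steinberg block, and embed them fully faithfully in the category of modules over a determinantal hypersurface. Section \ref{action} uses the action of $GL_n$ to recognise their images, and Section \ref{pres} deduces the presentation and the Hilbert series. Section \ref{hoch} shows that the centre has dimension $\sum_a a\pi_a$ and, for $\chi=0$, computes the degree zero part of $\HH^1$. Koszulity is proved last, in Section \ref{kos}.

Several tools are borrowed. Deformed Verma modules are used as in \cite{AJS}, and the translation functors are suggested by the divided powers of \cite{CR}. The functor $\VV$ is an analogue of Soergel's. The use of the completed Steinberg block, of bimodules over it, and of the regular locus follows \cite{BMR,BR}.

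\section{Notation and definitions}\label{notation}

\subsection{Algebras}
Let $k$ be algebraically closed of characteristic $p>0$, let $n\geq2$, and put $\ell=\binom n2$. Let $G=GL_n(k)$, with diagonal torus $T$, Frobenius kernel $G_1$ and natural module $V$. The standard basis vector $v_a$ has weight $\varepsilon_a\in\ZZ^n$. We write $\varepsilon_I=\sum_{a\in I}\varepsilon_a$ and $\rho=(n-1,\dots,1,0)$.

Let $U=U(\gl_n)$. For $\chi\in\gl_n^*$ the reduced enveloping algebra $U_\chi$ is the quotient of $U$ by the elements $x^p-x^{[p]}-\chi(x)^p$. If $\chi=\tr(X\,\cdot)$ with $X$ nilpotent of Jordan type $\pi$, we call $\chi$ nilpotent of type $\pi$. The restricted enveloping algebra $U_0$ corresponds to $\pi=(1^n)$.

The $p$-centre of $U$ is the polynomial ring on the elements $\xi_{ac}=E_{ac}^p-E_{ac}^{[p]}$. Let $\Xi$ be the matrix with $(a,c)$ entry $\xi_{ca}$. Regarding $\Xi$ as the generic endomorphism of the Frobenius twist $V^{(1)}$ identifies the $p$-centre $G$-equivariantly with the coordinate ring of $\End V^{(1)}$. Let $\OO=k[[\xi_{ac}]]$, with maximal ideal $\mm$, and let $\widehat U=\OO\otimes_{k[\xi]}U$. This is free of finite rank over $\OO$.

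The Harish-Chandra isomorphism $U^G\cong k[\nu_1,\dots,\nu_n]^{S_n}$ records the scalar by which an element acts on a highest weight vector of weight $\nu-\rho$; see \cite[\S9]{Jsurvey}. It takes the coefficients $c_i$ of $\det(s-\Xi)$ to those of $\prod_a(s-t_a)$, where $t_a=\nu_a^p-\nu_a$. The $t_a$ are local coordinates at each point of $\FF_p^n$. So $k[[c_1,\dots,c_n]]\otimes_{k[c]}U^G$ is a product of local rings indexed by the $S_n$-orbits $\eta$ on $\FF_p^n$, the factor for the orbit of $\nu$ being $k[[t_1,\dots,t_n]]^{\operatorname{Stab}\nu}$. This product maps to the centre of $\widehat U$. We write $\pr_\eta$ for the resulting idempotents, both in $\widehat U$ and in $U_\chi$ for nilpotent $\chi$.

Fix an integer $b$ with $0<b<p$, let $\omega$ be the orbit of $(b,0,\dots,0)$, and put
\[ A=\pr_0\widehat U,\qquad B=\pr_\omega\widehat U,\qquad B_\chi=\pr_\omega U_\chi. \]
The automorphism $\sigma:x\mapsto x+\tr x$ of $U$ fixes the $p$-centre and shifts orbits by $(1,\dots,1)$. So the $B_\chi$ account for all orbits with stabiliser $S_1\times S_{n-1}$.

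Let $h\in B$ be the image of $t_1\in k[[t]]^{S_1\times S_{n-1}}$. It is central and $G$-invariant, and makes $B$ an algebra over
\[ R=\OO[h]/(\det(h-\Xi)). \]
The ring $R$ is local and free of rank $n$ over $\OO$. It is a hypersurface, and is regular wherever $h-\Xi$ has rank $n-1$, hence outside codimension three. Thus $R$ is a normal domain.

\subsection{Clifford algebras}
Let $\phi$ be an $r\times r$ matrix over a commutative $k$-algebra $S$. Consider the quiver with vertices $1,\dots,r$ having $r$ arrows $m\to m+1$ and $r$ arrows $m+1\to m$ for each $1\leq m<r$. Write $e_m$ for the vertex idempotents, $x_a$ for the sum of the $a$th increasing arrows and $y_a$ for the sum of the $a$th decreasing arrows. Paths compose from right to left.

\begin{defn}
$C(\phi)$ is the path algebra of this quiver over $S$ modulo
\[ x_a^2=y_a^2=0,\qquad x_ax_c+x_cx_a=y_ay_c+y_cy_a=0,\qquad y_ax_c+x_cy_a=\phi_{ac}. \]
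For a partition $\pi=(\pi_1\geq\dots\geq\pi_r>0)$ of $n$, take $S=k[h]$ and put
\[ \Lambda(\pi)=C(\diag(h^{\pi_1},\dots,h^{\pi_r})). \]
\end{defn}

Reversing the order of the vertices gives $C(\phi)\cong C(\phi)^{\mathrm{op}}$. For diagonal $\phi$ there is also an anti-automorphism $\tau$ which fixes the $e_m$ and exchanges $x_a$ with $y_a$. We use the following result, which holds in all characteristics.

\begin{thm}[{\cite[Theorems A and B, \S7]{BLV}}]\label{blv}
Let $\phi$ be the generic $r\times r$ matrix over $S=k[\phi_{ac}]$, and let $M=\bigoplus_{m=1}^r\cok\ext^m\phi$. Then $\End_S(M)$ is a maximal Cohen--Macaulay $S/(\det\phi)$-module, and is isomorphic to $C(\phi)$ as an $S$-algebra.
\end{thm}

The isomorphism can be taken to send $e_m$ to the $m$th projection, $x_c$ to $\phi(v_c)\wedge-$, and $y_a$ to contraction with $v_a^*$. Indeed these operators satisfy the relations, so they define an $S$-algebra endomorphism of $\End_S(M)$. It is bijective at primes of $S/(\det\phi)$ of height at most one, where $\End_S(M)$ is a matrix algebra. By reflexivity it is bijective.

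\begin{lem}\label{smith}
Let $K\supseteq k$ be a field and $X$ a nilpotent $n\times n$ matrix over $K$ of type $\pi$. The $K[h]$-algebra $C(h-X)$ is Morita equivalent to $K\otimes_k\Lambda(\pi)$.
\end{lem}

\begin{proof}
Changing bases among the $x_a$ and among the $y_a$ shows that $C(\phi)\cong C(g\phi g')$ for invertible $g,g'$. So we may replace $h-X$ by its Smith normal form $\diag(h^{\pi_1},\dots,h^{\pi_r},1,\dots,1)$.

It remains to compare $C(\phi\oplus(1))$ with $C(\phi)$ for $\phi$ of size $j-1$. A module for the first is a graded module $N$ for the operators $x_a,y_a$, supported in degrees $1,\dots,j$. We have $x_jy_j+y_jx_j=1$, and $x_j,y_j$ anticommute with the other generators. Hence $N=N'\oplus x_jN'$, where $N'=\ker y_j$ is stable under the other generators and $x_j$ is injective on $N'$. The support condition says exactly that $N'$ lives in degrees $1,\dots,j-1$. So $N\mapsto N'$ is an equivalence.
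\end{proof}

\subsection{Gradings}
We grade $\Lambda(\pi)$ by putting $h$ in degree $2$ and $x_a,y_a$ in degree $\pi_a$. There is also a weight grading by $\ZZ^r$, in which $x_a$, $y_a$ and $h$ have weights $\varepsilon_a$, $-\varepsilon_a$ and $0$.

\section{Verma modules}\label{verma}

\subsection{Deformed Verma modules}
Let $\OO_T=\OO/(\xi_{ac}:a\neq c)$, which we identify with $k[[t_1,\dots,t_n]]$ by $t_a=\xi_{aa}$. Let $\gamma_a\in t_ak[[t_a]]$ be the solution of $\gamma_a^p-\gamma_a=t_a$. For $\nu\in\ZZ^n$ let $Z(\nu)$ be the $\OO_T\otimes_\OO\widehat U$-module induced from the rank one module on which $E_{aa}$ acts by $(\nu-\rho)_a+\gamma_a$ and $E_{ac}$ acts by zero for $a<c$. It is free of rank $p^\ell$ over $\OO_T$, and is $\ZZ^n$-graded with its generator in degree $\nu-\rho$. Its reduction $\bar Z(\nu)$ modulo $\mm$ is the usual baby Verma module for $G_1T$ of highest weight $\nu-\rho$.

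The idempotent $\pr_\eta$ acts on $Z(\nu)$ as $1$ if $\nu$ lies in $\eta$ modulo $p$, and as $0$ otherwise. If $\nu\equiv b\varepsilon_a$ then $h$ acts on $Z(\nu)$ as $t_a$.

Inducing the regular module of the restricted Borel subalgebra filters $U_0$ by Verma modules, each class in $\FF_p^n$ occurring $p^\ell$ times. So $A$ and $B$ have ranks $p^{2\ell}$ and $np^{2\ell}$ over $\OO$. The Steinberg module $\bar Z(p\rho)$ is simple of dimension $p^\ell$, so $A/\mm A$ is a matrix algebra. Lifting idempotents gives
\[ A=\End_\OO(\St) \]
for a free $\OO$-module $\St$ of rank $p^\ell$, and comparing ranks gives $\OO_T\otimes\St\cong Z(p\rho)$.

\subsection{Translation functors}
Let $L$ be a finite-dimensional $G$-module. The $\xi_{ac}$ are primitive and kill $L$, so $L\otimes-$ is an exact $\OO$-linear functor on $\widehat U$-modules. It is biadjoint to $L^*\otimes-$ and therefore preserves projectives. By the tensor identity, $L\otimes Z(\nu)$ has a graded filtration with factors $Z(\nu+\mu)$, where $\mu$ runs over the weights of $L$ with multiplicity.

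Let $E=S(V)/(v_1^p,\dots,v_n^p)$. This $G$-module has each element of $\{0,\dots,p-1\}^n$ as a weight exactly once. For $1\leq m\leq n$ let $\eta_m$ be the orbit of $((p-1)^{m-1},b,0^{n-m})$, where exponents denote repeated entries. Define
\[ \Phi_m=\pr_\omega\bigl(\ext^{m-1}V\otimes\pr_{\eta_m}(E\otimes-)\bigr),\qquad \Psi=\pr_0(E\otimes-). \]
We regard $\Phi_m$ as a functor from $A$-modules to $B$-modules, and $\Psi$ as a functor in the other direction.

\begin{lem}\label{filtration}
The module $\Phi_mZ(p\rho)$ has a graded filtration with one factor $Z(p\rho+p\varepsilon_J+b\varepsilon_a)$ for each pair $(J,a)$ with $|J|=m-1$ and $a\notin J$. The functor $\Psi$ takes this factor to $Z(p\rho+p\varepsilon_{J\cup\{a\}})$.
\end{lem}

\begin{proof}
The factors of $\pr_{\eta_m}(E\otimes Z(p\rho))$ are the $Z(p\rho+\mu)$ with $\mu$ a permutation of $((p-1)^{m-1},b,0^{n-m})$, each once. We must decide when $\mu+\varepsilon_J$ lies in $\omega$ modulo $p$, for $|J|=m-1$.

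For $i\in\FF_p$ let $j_i$ be the number of $c\in J$ with $\mu_c\equiv i$. Adding $\varepsilon_J$ changes the number of entries congruent to $i$ by $j_{i-1}-j_i$. These differences and the sum $\sum j_i=m-1$ determine the $j_i$. The choice $j_{-1}=m-1$ leads to $\omega$, so it is the only one that does. Thus the surviving $\mu+\varepsilon_J$ are the permutations of $(p^{m-1},b,0^{n-m})$. Each occurs once, as $J$ is the set of positions of its entries $p$.

For the last claim, the only weight of $E$ congruent to $-b\varepsilon_a$ is $(p-b)\varepsilon_a$.
\end{proof}

\section{Projective modules}\label{proj}

Put $P_m=\Phi_m(\St)$, a finitely generated projective $B$-module. For a $B$-module $N$ put
\[ \VV N=\Hom_A(\St,\Psi N). \]
This is an $R$-module through the action of $R$ on $N$.

We need Premet's theorem \cite{Premet}, \cite[\S7]{Jsurvey}, which applies to $\gl_n$ over an algebraically closed field of any characteristic $p>0$: if the coadjoint orbit of $\chi$ has dimension $2d$, then $p^d$ divides the dimension of every finite-dimensional $U_\chi$-module.

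\begin{prop}\label{faithful}
For finitely generated projective $B$-modules $P$ and $P'$, the map $\Hom_B(P,P')\to\Hom_R(\VV P,\VV P')$ is bijective.
\end{prop}

\begin{proof}
By adjunction $\VV=\Hom_B(Q,-)$, where $Q=\pr_\omega(E^*\otimes\St)$ is projective. The Verma factors of $\OO_T\otimes Q$ are the $n$ modules $Z(p\rho-(p-b)\varepsilon_a)$, so $Q$ has rank $np^\ell$ over $\OO$. Hence $Q$ and $B$ are torsion-free $R$-modules of ranks $p^\ell$ and $p^{2\ell}$.

Let $\qq$ be a prime of $R$ of height at most one, and $K$ an algebraic closure of its residue field. As $R$ is normal, $Q_\qq$ and $B_\qq$ are free over $R_\qq$. The prime $\qq\cap\OO$ has height at most one and the non-regular matrices have codimension three, so $\Xi$ becomes a regular matrix over $K$. Thus $K\otimes_RB$ is a quotient of a reduced enveloping algebra of $\gl_n(K)$ whose $p$-character has an orbit of dimension $2\ell$.

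By Premet's theorem the $p^\ell$-dimensional module $K\otimes_RQ$ is simple. So the map $K\otimes_RB\to\End_K(K\otimes_RQ)$ is onto. Nakayama's lemma and the equality of ranks give $B_\qq\cong\End_{R_\qq}(Q_\qq)$. Therefore $\VV$ becomes a Morita equivalence at $\qq$, and our map is bijective there.

Homomorphisms between finitely generated projective $B$-modules form a free $\OO$-module, hence a maximal Cohen--Macaulay and so reflexive $R$-module. This applies to $\Hom_B(P,P')$ and to $\VV P'$, and it follows that $\Hom_R(\VV P,\VV P')$ is reflexive too. A map of reflexive modules over a normal domain which is bijective in codimension one is bijective.
\end{proof}

\section{$G$-module structure}\label{action}

In this section we identify $M_m=\VV P_m$. Call a finitely generated $\OO$-module $M$ \textbf{equivariant} if the quotients $M/\mm^jM$ carry compatible rational actions of $G/G_1$ which are semilinear over $\OO$. For an $R$-module we also require these actions to commute with $h$. We do not assume that $\St$ carries a $G$-action.

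\begin{lem}\label{weights}
The $R$-module $M_m$ is equivariant and free over $\OO$. The weights of $\OO_T\otimes M_m$ are the $p\varepsilon_I$ with $|I|=m$. The $p\varepsilon_I$ weight space is free of rank $m$ over $\OO_T$, and $h$ acts on it with characteristic polynomial $\prod_{a\in I}(s-t_a)$.
\end{lem}

\begin{proof}
Freeness was noted in the last proof. Let $F=\Psi\Phi_m$ and $L=E\otimes\ext^{m-1}V\otimes E$. The $A$-bimodule $F(A)$ is a summand of $L\otimes A$. Since $A=\End_\OO(\St)$ and $F$ is $\OO$-linear, $F(A)=\Hom_\OO(\St,F\St)$. Therefore
\[ M_m=\{f\in F(A): af=fa\text{ for all }a\in A\}, \]
and the same description holds modulo any ideal of $\OO$.

Let $G$ act diagonally on $L\otimes A/\mm^jA$, by conjugation on the last factor. The projections defining $F$, and the operator $h$, come from $G$-invariant central elements acting on some of the tensor factors. So they commute with $G$. It follows that $G$ preserves $F(A/\mm^jA)$ and its subspace $M_m/\mm^jM_m$. The differential of the action is $x\cdot f=xf-fx$, which vanishes on this subspace. So $G_1$ acts trivially there, and $M_m$ is equivariant.

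The isomorphism $\OO_T\otimes A\cong\End_{\OO_T}(Z(p\rho))$ respects weights, hence so does
\[ \OO_T\otimes M_m\cong\Hom_A(Z(p\rho),\Psi\Phi_mZ(p\rho)). \]
The functor $\Hom_A(Z(p\rho),\Psi-)$ is exact on $\OO_T\otimes B$-modules. It takes the factor $(J,a)$ of Lemma \ref{filtration} to a copy of $\OO_T$ of weight $p\varepsilon_{J\cup\{a\}}$ on which $h$ acts by $t_a$. The remaining claims follow.
\end{proof}

These properties are enough to determine $M_m$. Let $W=\ext^mV^{(1)}$, and let $\Gamma$ be the ring of equivariant endomorphisms of the $\OO$-module $W\otimes\OO$. Rings of this kind are studied in characteristic zero in \cite{Panyushev}.

\begin{lem}\label{covariants}
Taking the eigenvalue on $v_1\wedge\dots\wedge v_m\in W\otimes\OO_T$ is an isomorphism $\Gamma\cong k[[t]]^{S_m\times S_{n-m}}$. It sends $\ext^m(s-\Xi)\in\Gamma[s]$ to $f(s)=\prod_{a\leq m}(s-t_a)$.
\end{lem}

\begin{proof}
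We may work one degree at a time, and so with equivariant polynomial maps $\End V^{(1)}\to\End W$. Diagonalisable matrices are dense, so such a map is determined by its values on diagonal matrices. These values commute with $T$, so they are diagonal in the standard basis of $W$. Equivariance under permutation matrices shows that the entry at $v_1\wedge\dots\wedge v_m$ determines the others and is $S_m\times S_{n-m}$-invariant. This gives an injective ring homomorphism. Its image contains the coefficients of $f(s)$ and of $\prod_{a\leq n}(s-t_a)$, which come from $\ext^m(s-\Xi)$ and $\det(s-\Xi)$. These generate $k[t]^{S_m\times S_{n-m}}$.
\end{proof}

\begin{prop}\label{cokernel}
As an equivariant $R$-module, $M_m$ is isomorphic to the cokernel of $\ext^m(h-\Xi)$ acting on $W\otimes\OO[h]$.
\end{prop}

\begin{proof}
We work with the group $G/G_1\cong GL(V^{(1)})$, for which $W$ is simple and is both a Weyl module and a dual Weyl module. Tensor products of modules with good filtrations have good filtrations \cite[II.4.21]{Jbook}. By this and the Cauchy formula \cite{ABW}, $\mm^j/\mm^{j+1}=S^j(V^{(1)}\otimes V^{(1)*})$ has a good filtration, and so does its tensor product with $W$. Hence by \cite[II.4.13]{Jbook}
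\begin{equation}\label{vanish}
\Ext^1_{G/G_1}(W,W\otimes\mm^j/\mm^{j+1})=0\qquad(j\geq0).
\end{equation}

By Lemma \ref{weights}, $M_m/\mm M_m$ has the character of $W^{\oplus m}$. The case $j=0$ of \eqref{vanish} gives an isomorphism $W^{\oplus m}\to M_m/\mm M_m$. The other cases let us lift it successively to every $M_m/\mm^jM_m$. As $M_m$ is free over $\OO$, we obtain an isomorphism of equivariant $\OO$-modules
\[ M_m\cong(W\otimes\OO)^{\oplus m}=(W\otimes\OO)\otimes_\Gamma\Gamma^m. \]
Now $h$ acts by an $m\times m$ matrix over $\Gamma$. By Lemmas \ref{weights} and \ref{covariants} its characteristic polynomial is $f$. So $\Gamma^m$ is a module for
\[ \Gamma[h]/(f(h))\cong k[[t]]^{S_1\times S_{m-1}\times S_{n-m}}. \]
This is a power series ring in $n$ variables. The module $\Gamma^m$ has depth $n$, so it is free over this ring by the Auslander--Buchsbaum formula. Comparing ranks over $\Gamma$ shows that it has rank one. Therefore $M_m\cong(W\otimes\OO)\otimes_\Gamma\Gamma[h]/(f(h))$, and $f(h)$ acts on $W\otimes\OO[h]$ as $\ext^m(h-\Xi)$.
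\end{proof}

\section{Presentation of the basic algebra}\label{pres}

\subsection{Generators and relations}

\begin{thm}\label{completed}
The modules $P_1,\dots,P_n$ are a complete set of pairwise non-isomorphic indecomposable projective $B$-modules, and
\[ \End_B(P_1\oplus\dots\oplus P_n)\cong C(h-\Xi) \]
as $\OO[h]$-algebras. In particular $B$ is Morita equivalent to $C(h-\Xi)$.
\end{thm}

\begin{proof}
The map $k[\phi_{ac}]\to\OO[h]$ given by $\phi\mapsto h-\Xi$ is flat. Indeed $k[\xi,h]$ is a polynomial ring in $h$ over its image, and $\OO[h]$ is flat over $k[\xi,h]$. Endomorphism rings of finitely presented modules commute with flat base change. So Theorem \ref{blv} and Proposition \ref{cokernel} give $\End_R(\bigoplus M_m)\cong C(h-\Xi)$, and Proposition \ref{faithful} gives the stated isomorphism.

Modulo $\mm$ this algebra is $\Lambda(1^n)$, which is thus finite-dimensional, and is positively graded with degree zero part $k^n$. So the quotient of the endomorphism ring by its radical is $k^n$, and the $P_m$ are indecomposable and pairwise non-isomorphic. The simple $B$-modules are the simple $B_0$-modules. By highest weight theory there are $|\omega|=n$ of these, so the list is complete.
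\end{proof}

Although $\OO$ is a completion at the zero $p$-character, it sees every nilpotent orbit.

\begin{thm}\label{presentation}
Let $n\geq2$, let $p$ be any prime, and let $\chi$ be nilpotent of type $\pi$. Then $B_\chi$ is a block of $U_\chi$, and its basic algebra is $\Lambda(\pi)$. Unless $n=p=2$, the map $U_\chi(\ssl_n)\to B_\chi$ identifies $B_\chi$ with a block of $U_\chi(\ssl_n)$.
\end{thm}

\begin{proof}
Write $\chi=\tr(X\,\cdot)$ and let $K$ be an algebraic closure of $k((s))$. Define $\OO\to k[[s]]\subset K$ by sending $\Xi$ to $X'=(s^pX_{ac}^p)$, which is nilpotent of type $\pi$. Then $K\otimes_\OO\widehat U=U_{s\chi}(\gl_n(K))$. The matrices $sX$ and $X$ are conjugate over $K$, and conjugation fixes $U^G$. Therefore $K\otimes_\OO B\cong K\otimes_kB_\chi$.

Projective generators and their endomorphism rings are preserved by base change. By Theorem \ref{completed} and Lemma \ref{smith}, $K\otimes_kB_\chi$ is Morita equivalent over $K$ to $C(h-X')$, and so to $K\otimes_k\Lambda(\pi)$. In particular $\Lambda(\pi)$ is finite-dimensional, and its grading shows that it is basic.

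Let $\Lambda'$ be the basic algebra of $B_\chi$. Then $K\otimes\Lambda'$ and $K\otimes\Lambda(\pi)$ are basic and Morita equivalent over $K$, hence isomorphic. The isomorphisms from $\Lambda'$ to $\Lambda(\pi)$ form a scheme of finite type over $k$. It has a $K$-point, so it has a $k$-point. Since $\Lambda(\pi)$ is connected, $B_\chi$ is a block.

Finally, $U_\chi=\bigoplus_{j<p}U_\chi(\ssl_n)E_{11}^j$, and $\sigma$ fixes $U_\chi(\ssl_n)$ and sends $E_{11}$ to $E_{11}+1$. So $U_\chi(\ssl_n)$ is the ring of invariants of $\sigma$. Unless $n=p=2$, the $p$ translates of $\omega$ by multiples of $(1,\dots,1)$ are distinct. The invariants in $\prod_{j<p}\sigma^j(B_\chi)$ then form a direct factor of $U_\chi(\ssl_n)$ which projects isomorphically onto $B_\chi$.
\end{proof}

For $\chi=0$ we may eliminate $h$. The mixed relations become
\[ y_ax_c+x_cy_a=0\quad(a\neq c),\qquad y_ax_a+x_ay_a=y_cx_c+x_cy_c. \]
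When $n=3$ these, with the exterior relations among the $x_a$ and among the $y_a$, are the relations listed in \cite[\S6]{Towers}.

\subsection{Hilbert series}
Let $D=C(\diag(u_1,\dots,u_r))$ over $k[u_1,\dots,u_r]$, and let $\widetilde D$ be defined by the same relations on the quiver with vertex set $\ZZ$. The other relations already force $u_a=x_ay_a+y_ax_a$ to be central. So over $k$ the relations of $\widetilde D$ say only that $x_a^2=y_a^2=0$ and that letters with different subscripts anticommute. Thus $\widetilde De_m$ has a basis of \textbf{monomials} $w_1\cdots w_re_m$, where $w_a$ is a possibly empty alternating word in $x_a$ and $y_a$. By the end of a word we mean its right-hand letter.

\begin{lem}\label{monomials}
Suppose $\alpha$ of the words in a monomial $w_1\cdots w_re_m$ end in an $x$ and $\beta$ end in a $y$. The monomials with $m+\alpha\leq r$ and $m-\beta\geq1$ form a basis of $D$, and the others are zero in $D$. Moreover $D$ is a maximal Cohen--Macaulay module over $k[u_1,\dots,u_r]/(u_1\cdots u_r)$.
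\end{lem}

\begin{proof}
The kernel of $\widetilde D\to D$ is spanned by the paths which visit a vertex outside $\{1,\dots,r\}$. Up to sign a nonzero path equals a monomial, and the paths equal to a given monomial are the shuffles of its words. Read from the right, a word ending in $x$ displaces the vertex by $0$ or $1$ at each stage, and a word ending in $y$ by $0$ or $-1$. So the vertices visited by some shuffle are exactly $m-\beta,\dots,m+\alpha$.

The last claim follows from Theorem \ref{blv}, because the off-diagonal entries of the generic matrix are part of a system of parameters for $k[\phi_{ac}]/(\det\phi)$.
\end{proof}

Let $H_\pi$ be the series whose coefficient of $z^{j-1}w^{m-1}t^dq^\theta$ is the dimension of the part of $e_j\Lambda(\pi)e_m$ of degree $d$ and weight $\theta$. Put
\[ F_a=(1+t^{\pi_a}q_az)(1+t^{\pi_a}q_a^{-1}w),\qquad F'_a=(q_az+t^{\pi_a})(q_a^{-1}w+t^{\pi_a}). \]

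\begin{thm}\label{hilb}
The Hilbert series of $\Lambda(\pi)$ is
\[ H_\pi=\frac{\prod_aF_a-\prod_aF'_a}{(1-t^2)(1-zw)}=\sum_{a=1}^r\frac{1-t^{2\pi_a}}{1-t^2}\prod_{c<a}F_c\prod_{c>a}F'_c. \]
\end{thm}

\begin{proof}
Grade $D$ in the same way as $\Lambda(\pi)$. The words ending in $x_a$ and in $y_a$ are counted by
\[ X_a=\frac{t^{\pi_a}q_az+t^{2\pi_a}}{1-t^{2\pi_a}},\qquad Y_a=\frac{t^{\pi_a}q_a^{-1}z^{-1}+t^{2\pi_a}}{1-t^{2\pi_a}}. \]
By Lemma \ref{monomials} the series of $D$ is
\[ \sum_{I\cap J=\emptyset}\ \prod_{a\in I}X_a\prod_{a\in J}Y_a\sum_{m=|J|+1}^{r-|I|}(zw)^{m-1}
=\frac{\prod_a(1+X_a+zwY_a)-\prod_a(zw+X_a+zwY_a)}{1-zw}. \]
The factors on the right are $F_a/(1-t^{2\pi_a})$ and $F'_a/(1-t^{2\pi_a})$.

The elements $u_a-h^{\pi_a}$ are a homogeneous system of parameters for the ring $k[u_1,\dots,u_r,h]/(u_1\cdots u_r)$. So they form a regular sequence on $D[h]$, with quotient $\Lambda(\pi)$. Multiplying by $\prod_a(1-t^{2\pi_a})/(1-t^2)$ gives the first formula. The second follows from $F_a-F'_a=(1-t^{2\pi_a})(1-zw)$.
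\end{proof}

\begin{cor}\label{loewy}
The Cartan matrix of $B_\chi$ has entries $n\binom{r-1}{j-1}\binom{r-1}{m-1}$, and $\dim\Lambda(\pi)=4^{r-1}n$. The indecomposable projective $B_0$-modules have Loewy length $2n-1$. Their radical and socle series coincide, with layers given by $H_{(1^n)}$.
\end{cor}

\begin{proof}
For the first sentence put $t=q_a=1$. The algebra $\Lambda(1^n)$ is generated in degrees zero and one, and each of its indecomposable projectives has top degree $2n-2$. These have simple tops and, as $U_0$ is self-injective, simple socles. So both series agree with the grading filtration \cite[Proposition 2.4.1]{BGS}.
\end{proof}

Thus the Loewy series of the projectives, found in \cite{Hardesty} for very large $p$, are the same for every $p$.

\section{Hochschild cohomology}\label{hoch}

We begin with the centre of $\Lambda=\Lambda(\pi)$. Put $s_a=x_ay_a$ and $s'_a=y_ax_a$. These commute with each other, and $s_as'_a=0$ and $s_a+s'_a=h^{\pi_a}$. For $J\subseteq\{1,\dots,r\}$ write $s_J$ and $s'_J$ for the products over $J$, and $\pi_J=\sum_{a\in J}\pi_a$. For $0\leq d<r$ let $n_d=\pi_1+\dots+\pi_d$ and
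\[ \zeta_d=\sum_{m=1}^r\sum_{|J|\leq d}\binom{d-m}{d-|J|}h^{n_d-\pi_J}s_Je_m. \]
The upper entry of the binomial coefficient may be negative.

\begin{prop}\label{centre}
The elements $h^i\zeta_d$ with $0\leq d<r$ and $0\leq i<n-n_d$ form a basis of the centre of $\Lambda(\pi)$. So the centre of $B_\chi$ has dimension $\sum_aa\pi_a$, which is $n(n+1)/2$ for $\chi=0$.
\end{prop}

\begin{proof}
The element $x_c$ commutes with $s_a$ for $a\neq c$, while $x_cs_c=0$ and $s_cx_c=h^{\pi_c}x_c$. Thus $x_c\zeta_de_m=\zeta_dx_ce_m$ reduces to Pascal's rule
\[ \binom{d-m}{d-|J|}=\binom{d-m-1}{d-|J|}+\binom{d-m-1}{d-|J|-1} \]
for the sets $J$ not containing $c$. As $\tau$ fixes $\zeta_d$, it also commutes with $y_c$. So $\zeta_d$ is central.

Let $\Sigma_m$ be the weight zero part of $e_m\Lambda e_m$. It is commutative and spanned by the $h^is_Js'_Ie_m$ with $I\cap J=\emptyset$. By Lemma \ref{monomials} these vanish if $|J|\geq m$ or $|I|>r-m$. By Theorem \ref{hilb}, the top degree of $e_m\Lambda$ is $2n-2$, and the part in this degree is one-dimensional and lies in $\Sigma_m$. Reduced enveloping algebras are self-injective \cite{FP}, so this part is the socle of $e_m\Lambda$.

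Consider the elements $h^{\pi_c-1}s_Js'_Ie_m$ with $\{1,\dots,r\}=I\sqcup J\sqcup\{c\}$ and $|J|=m-1$. In such an element any one factor $s_a$ or $s'_a$ may be replaced by $h^{\pi_a}=s_a+s'_a$, since the extra term vanishes. So exchanging the roles of $a$ and $c$ does not change the element, and all of them equal a single element $z_m$. If $h^is_Js'_Ie_m$ is nonzero of degree $2n-2$, choose $c\notin I\cup J$ and expand
\[ h^i=h^{\pi_c-1}\prod_{a\notin I\cup J\cup\{c\}}(s_a+s'_a). \]
This shows that $z_m$ spans the socle. It also shows that for $|J|=j<m$,
\begin{equation}\label{top}
h^{n-1-\pi_J}s_Je_m=\binom{r-1-j}{m-1-j}z_m.
\end{equation}

If $m\leq d$ then $\zeta_de_m=0$, because the binomial coefficient vanishes unless $|J|\geq m$. For $m=d+1$, equation \eqref{top} and Vandermonde's identity give
\begin{align*}
h^{n-n_d-1}\zeta_de_{d+1}&=\sum_{j=0}^d(-1)^{d-j}\binom rj\binom{r-1-j}{d-j}z_{d+1}\\
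&=\sum_{j=0}^d\binom rj\binom{d-r}{d-j}z_{d+1}=z_{d+1}\neq0.
\end{align*}
So the listed elements are linearly independent.

For the upper bound, let $z\neq0$ be central of weight $\theta$, and let $m$ be least with $ze_m\neq0$. Then $ze_mx_c=x_cze_{m-1}=0$ for all $c$, where $e_0=0$. Since $z_m$ spans the socle of $e_m\Lambda$, there is $z'\in e_m\Lambda e_m$ of weight $-\theta$ with $zz'=z_m$. The entries of $\theta$ lie in $\{0,\pm1\}$ and sum to zero. If some $\theta_c=-1$, then every monomial of weight $-\theta$ lies in $x_c\Lambda$, forcing $zz'=0$. So the centre has weight zero.

Filter the centre by the least $m$ with $ze_m\neq0$. The $m$th layer embeds in the annihilator of $(s_1,\dots,s_r)$ in $\Sigma_m$. Every nonzero ideal of $\Sigma_m$ contains $z_m$, so $\Sigma_m$ is a Frobenius algebra, and this annihilator has the same dimension as $\Sigma_m/(s_1,\dots,s_r)$. The quotient is generated by $h$, and in it $h^{n-n_{m-1}}=s'_m\cdots s'_r=0$. So the centre has dimension at most $\sum_m(n-n_{m-1})=\sum_aa\pi_a$.
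\end{proof}

Now let $\Lambda=\Lambda(1^n)$. Write $x(v)$ and $y(f)$ for the linear combinations of the $x_a$ and the $y_a$ given by $v\in k^n$ and $f\in(k^n)^*$. The relations read $x(v)^2=y(f)^2=0$ and $y(f)x(v)+x(v)y(f)=f(v)h$. So $\gl_n$ acts on $\Lambda$ by derivations. These commute with the derivation $\Delta$ given by $\Delta(x_a)=0$ and $\Delta(y_a)=y_a$. The next proof adapts the one for $n=3$ in \cite{Towers}.

\begin{prop}
The degree zero part of $\HH^1(\Lambda(1^n))$ is $\mathfrak{pgl}_n\oplus k\Delta$ as a Lie algebra. For $p\nmid n$ it is isomorphic to $\gl_n$.
\end{prop}

\begin{proof}
A derivation $\delta$ of degree zero kills the $e_m$. So it is given by linear maps $\alpha_m,\beta_m$, for $1\leq m<n$, with $\delta(x(v)e_m)=x(\alpha_mv)e_m$ and $\delta(e_my(f))=e_my(\beta_mf)$. The quadratic relations show that $e_{m+2}\Lambda_2e_m\cong\ext^2k^n$. Applying $\delta$ to $x(v)^2e_m=0$ gives $(\alpha_{m+1}-\alpha_m)v\wedge v=0$ for all $v$, so $\alpha_{m+1}-\alpha_m$ is a scalar. The same holds for $\beta_{m+1}-\beta_m$. Since $he_1$ is a basis of $e_1\Lambda_2e_1$, the relation $y(f)x(v)e_1=f(v)he_1$ shows that $\beta_1+\alpha_1^*$ is a scalar.

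After subtracting the action of $\alpha_1\in\gl_n$, all the $\alpha_m$ and $\beta_m$ are scalars. For $1<m<n$ we have $x_1y_2e_m=-y_2x_1e_m\neq0$, so $\alpha_m+\beta_m$ does not depend on $m$. The inner derivations of degree zero are exactly those for which the $\alpha_m$ are scalars and $\beta_m=-\alpha_m$. Hence $\gl_n\oplus k\Delta$ maps onto the degree zero part of $\HH^1$, with kernel the scalar matrices.
\end{proof}

\section{The restricted block and its Verma modules are Koszul}\label{kos}

In this section $r=n$ and $\Lambda=\Lambda(1^n)$, and the arrows of $D$ have degree one. A graded module is \textbf{Koszul} if it has a linear resolution, that is, a graded projective resolution whose $i$th term is generated in degree $i$. By Lemma \ref{monomials}, $D$ is free over the polynomial ring $\Pi$ generated by the differences $u_a-u_c$. We have $\Lambda=k\otimes_\Pi D$.

Fix a vertex $m$ and disjoint sets $J_+,J_-\subseteq\{1,\dots,n\}$ with $|J_+|\leq n-m$ and $|J_-|\leq m-1$. Put
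\[ N(m,J_+,J_-)=\widetilde De_m\Big/\Bigl(\sum_{a\notin J_+}\widetilde Dx_ae_m+\sum_{a\notin J_-}\widetilde Dy_ae_m\Bigr). \]
Its basis consists of the monomials in which $w_a$ ends in $x_a$ only if $a\in J_+$, and in $y_a$ only if $a\in J_-$. It is supported on the vertices $1,\dots,n$, so it is a $D$-module.

\begin{lem}\label{linear}
$N(m,J_+,J_-)$ is a Koszul $D$-module.
\end{lem}

\begin{proof}
For each $a$ define a linear complex $K_a$ of free $k\langle x_a,y_a\rangle/(x_a^2,y_a^2)$-modules. It has one generator $[x_a^0]=[y_a^0]$ in homological degree zero. In degree $i\geq1$ it has a generator $[x_a^i]$ if $a\notin J_+$ and a generator $[y_a^i]$ if $a\notin J_-$. The differential is $[x_a^i]\mapsto x_a[x_a^{i-1}]$ and $[y_a^i]\mapsto y_a[y_a^{i-1}]$.

As a complex of vector spaces, $K_a$ is a direct sum of pieces of two kinds. The \emph{edges} are the acyclic complexes
\[ w[x_a^i]\mapsto wx_a[x_a^{i-1}]\qquad(w\text{ not ending in }x_a) \]
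and their analogues for $y_a$. The \emph{points} are the remaining words in homological degree zero. A point can end in $x_a$ only if $a\in J_+$, and in $y_a$ only if $a\in J_-$.

The signed tensor product $K$ of the $K_a$ is therefore a linear resolution of $N(m,J_+,J_-)$ over $\widetilde D$. A tensor product of generators generates a copy of $\widetilde De_j$, where $j$ is $m$ plus the exponents of the $x$'s minus the exponents of the $y$'s. We must show that $D\otimes_{\widetilde D}K$ is exact in positive degrees. By Lemma \ref{monomials} it is obtained from $K$ by setting to zero the basis elements which fail one of the conditions
\begin{equation}\label{survive}
j+\alpha\leq n,\qquad j-\beta\geq1.
\end{equation}
Now $K$ is a direct sum of cubes, each a tensor product of points and edges. It suffices to find, in each cube with at least one edge, a direction along which the truth of \eqref{survive} does not change. For then the image of the cube is the cone of an isomorphism.

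Along an edge with $w$ nonempty, both $j+\alpha$ and $j-\beta$ are constant. So suppose that every edge of the cube has $w$ empty. Say there are $e$ edges of type $x$ and $e'$ of type $y$, and let $j,\alpha,\beta$ refer to the corner of highest homological degree. After moving along $i$ edges of type $x$ and $i'$ of type $y$, the conditions become
\[ j+\alpha+i'\leq n,\qquad j-\beta-i\geq1. \]
We are done if $1\leq e\leq j-\beta-1$ or $1\leq e'\leq n-j-\alpha$. If $e$ and $e'$ are both positive then one of these holds, since $e+e'+\alpha+\beta\leq n$. If $e'=0$ then $j\geq m+e$ and $\beta\leq|J_-|\leq m-1$, so the first holds. If $e=0$ then $j\leq m-e'$ and $\alpha\leq|J_+|\leq n-m$, so the second holds.
\end{proof}

\begin{thm}
The basic algebra $\Lambda(1^n)$ of $B_0$ is Koszul for all $n$ and $p$.
\end{thm}

\begin{proof}
The case $J_+=J_-=\emptyset$ of Lemma \ref{linear} shows that $D$ is Koszul. We pass from $D$ to $\Lambda$ by repeatedly factoring out a central non-zero-divisor of degree two. For one such step $D'\to D''$, with $S=k^n$ the degree zero part, there are change of rings sequences
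\[ \Tor_i^{D'}(S,S)_d\to\Tor_i^{D''}(S,S)_d\to\Tor_{i-2}^{D''}(S,S)_{d-2}, \]
exact in the middle. If $D'$ is Koszul, induction on $i$ shows that the middle term vanishes for $d\neq i$.
\end{proof}

We now identify the Verma modules. Let $\bar P_m=P_m/\mm P_m=\Phi_m\bar Z(p\rho)$ and $\bar P=\bigoplus\bar P_m$. These are $G$-modules, because the Steinberg module is one.

The group $G$ acts on $\End_B(\bigoplus P_m)$ when we view it as the endomorphism ring of the bimodule $\bigoplus\Phi_m(A)$. The map induced by $\VV$ is equivariant for this action, which reduces modulo $\mm$ to the usual action on $\End_{U_0}(\bar P)=\Lambda$. By Proposition \ref{cokernel} and the formulas following Theorem \ref{blv}, $x_c$ and $y_c$ have $T$-weights $p\varepsilon_c$ and $-p\varepsilon_c$. We use $\tau$ to regard the Morita equivalence $\Hom_{U_0}(\bar P,-)$ as taking values in left $\Lambda$-modules.

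Every Verma module of $B_0$ is isomorphic over $U_0$ to one of the $\bar Z(\nu_m)$, where $\nu_m=p\rho+(0^{n-m},b,p^{m-1})$ and $1\leq m\leq n$.

\begin{thm}
Let $a=n-m+1$ and $N=N(m,\{c:c<a\},\{c:c>a\})$. The Verma module $\bar Z(\nu_m)$ corresponds to the $\Lambda$-module $k\otimes_\Pi N$, and this module is Koszul.
\end{thm}

\begin{proof}
The monomial basis shows that $u_a$ kills $N$, and that $N$ is free of rank $2^{n-1}$ over $k[u_c:c\neq a]$. So $N$ is free of rank $2^{n-1}$ over $\Pi$. As $D$ is also free over $\Pi$, applying $k\otimes_\Pi-$ to the resolution of Lemma \ref{linear} gives a linear resolution of $k\otimes_\Pi N$ over $\Lambda$.

Reciprocity \cite[II.11.4]{Jbook} says that $\dim\Hom_{G_1T}(\bar P_j,\bar Z(\nu))$ is the multiplicity of $\bar Z(\nu)$ in a Verma filtration of $\bar P_j$. Among the labels of the factors of $\bar P_m$ in Lemma \ref{filtration}, $\nu_m$ is least in the dominance order. As $\bar P_m$ is indecomposable, it is the projective cover of $\bar Z(\nu_m)$. So $\Hom_{U_0}(\bar P,\bar Z(\nu_m))$ is generated by a surjection $g:\bar P_m\to\bar Z(\nu_m)$ of weight zero.

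By reciprocity and Lemma \ref{filtration} again, the weights of this module are
\[ p\varepsilon_{\{c:c>a\}}-p\varepsilon_J\qquad(a\notin J), \]
each with multiplicity one. So its dimension is $2^{n-1}$. Moreover $g\circ x_c=0$ unless $c>a$, and $g\circ y_c=0$ unless $c<a$. After applying $\tau$ the module is therefore a quotient of $k\otimes_\Pi N$, and the dimensions agree.
\end{proof}

\end{document}
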